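\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Pd}{P^{\mathrm d}}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\underline c}
\newcommand{\ch}{\overline c}

\begin{document}

\title{Bayesian Implementation without Integer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize full implementation in mixed-strategy Bayesian Nash equilibrium by mechanisms with compact message spaces and continuous outcome functions, a class that excludes integer games. The designer may use lotteries and transfers. There are two or more agents with finitely many types. Values may be interdependent, information may be correlated and exclusive, and agents may hold hard evidence. A social choice set is implementable if and only if it is compact, satisfies the classical conditions of closure, incentive compatibility, and mixed Bayesian monotonicity, and contains an ``anchor'': one function that is well defined, incentive compatible, and monotonic after strategically indistinguishable types are merged. If no two types are indistinguishable, the classical conditions suffice for every nonempty compact set. For a finite social choice set, the mechanism asks each agent for one of finitely many messages and two numbers in $[0,1]$. In contrast to the complete-information case, it cannot be made finite: for every number of agents, some deterministic social choice function meets all the conditions and is implemented by no finite mechanism.
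\end{abstract}

\pagebreak

\section{Introduction}

Full implementation asks for a mechanism whose equilibrium outcomes are exactly those the designer wants. Under incomplete information, the classical answer consists of incentive compatibility, closure, and Bayesian monotonicity \citep{PS1986,PS1989,J1991,SV2010}. The mechanisms behind this answer have a well-known defect \citep{J1992}. They remove unwanted equilibria either with modulo games, whose mixed equilibria are ignored, or with integer games, in which best responses need not exist. Under complete information, \citet{MAM} show that lotteries and off-path transfers make these devices unnecessary. \citet{BC} avoid them when evidence is uncertain but the state is known, or nearly known, to the agents collectively. They conjecture that bounded mechanisms can also be built for the classical Bayesian problem, possibly under nonexclusive information or informational smallness. This paper determines exactly what well-behaved mechanisms can implement in that problem, with neither restriction.

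We study a finite type space with two or more agents and quasilinear preferences. A type specifies an agent's beliefs and hard evidence, and may affect everyone's utility. The agents agree on which type profiles are possible but need not share a prior. We call a mechanism \emph{compact} if its message spaces are compact and its outcome function is continuous. In such a mechanism best responses always exist. We count all equilibria, pure and mixed, and require the desired outcomes exactly.

Our main result, Theorem~\ref{main}, is a necessary and sufficient condition for implementing a social choice set by a compact mechanism. Besides compactness of the set and the three classical conditions, there is one further requirement. Every compact mechanism has an equilibrium in which types that are indistinguishable in the sense of \citet{AM1992} behave alike. The set must contain a function that can play the role of this equilibrium's outcome, which we call an \emph{anchor}. The requirement is strictly stronger than adding Abreu--Matsushima measurability to the classical conditions. It is vacuous, however, if all types are distinguishable, which is the case for generic utilities. Every nonempty compact set that is implementable with integer games is then implementable without them.

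The sufficiency proof builds on a strategy of \citet{MAM}. A challenge to the agents' reports starts an audit, the audit restores the truth, and the truth removes the reason for the challenge. With exclusive information, nobody else can verify an agent's report, and we need three further ideas.

The first is a \emph{nearly uniform alarm}. An audit that occurs with small probability is informative only if its occurrence says little about the other agents' types. Otherwise an audited agent has the wrong beliefs, and with interdependent values the wrong preferences. We let the audit probability be set by a forecasting game in which each agent mainly forecasts the others' forecasts. In any equilibrium, all types that are linked by beliefs then make forecasts whose \emph{ratios} are close to one, however small the forecasts are.

The second is \emph{amplification}. The fine for contradicting one's audit report is proportional to the audit probability, which can be arbitrarily small. By incentive compatibility, the gain from lying is at most proportional to the probability that someone else misbehaves. We make the first probability a large multiple of the second, unless it is already close to one. The fine then dominates at every scale.

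The third is the use of the \emph{anchor} as a fallback. Audit reports may be left blank, so each member of the social choice set is an equilibrium outcome. Any positive alarm makes the agents fill in their audit reports and drives play to the anchor, where the alarm has no cause. Only one member of the set therefore needs to be measurable.

We then ask whether the mechanism can be made finite, as it can under complete information. Theorem~\ref{finite} shows that it cannot. Two agents, two independent types each, and three alternatives suffice for a counterexample. In a finite mechanism, a small alarm must come from mixing, and the designer cannot control which types do the mixing. We do not obtain an exact condition for finite mechanisms.

Section~\ref{sec:ex} presents the example. Section~\ref{sec:model} gives the model. Section~\ref{sec:main} states and proves the characterization, Section~\ref{sec:finite} treats finite mechanisms, and Section~\ref{sec:lit} discusses earlier work.

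\section{Illustrative Example: A Mineral Survey}\label{sec:ex}

Firm 1 knows whether a deposit is poor ($t_1=0$) or rich ($t_1=1$). Firm 2 knows whether it has spare capacity ($t_2=1$) or not ($t_2=0$). The types are independent and uniformly distributed. A regulator can register the deposit as poor ($a_0$), register it as rich ($a_1$), or open the site at once ($a_2$). She wants a correct registration, $f(t)=a_{t_1}$, with no payments. Both firms get zero from either registration, while
\[
v_1(a_2,t)=t_1(1-t_2),\qquad v_2(a_2,t)=t_1+t_2 .
\]

Truthful reporting is an equilibrium of the direct mechanism, but so is every other strategy profile. Firm 2 can, however, be induced to challenge any lie. Offer it the option of opening the site at a price of one whenever firm 1 reports a poor deposit. The option has no positive value under truthful reporting. It is strictly profitable for type $t_2=1$ if a rich deposit is ever reported as poor. If the only lie goes in the other direction, then rich reports are too frequent, and firm 2 profits from an even bet on them.

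Challenges alone do not implement $f$, because there are equilibria in which firm 1 lies and firm 2 challenges. The regulator must also make firm 1 stop lying once it is challenged. An audit can do this. The two types of firm 1 value $a_2$ at $0$ and $1/2$, so an offer of $a_2$ at a price of $1/4$ separates them.

The difficulty is that the audit must have probability zero in a good equilibrium, so the regulator must also deal with profiles in which it is rare. Suppose that a rare audit is set off only by type $t_2=1$. Conditional on being audited, both types of firm 1 then value $a_2$ at zero, and the audit reveals nothing. Section~\ref{sec:finite} shows that no finite mechanism escapes this problem. With a continuous message, both types of firm 2 can be made to request the same small audit probability. The audit then works, and $f$ is implementable.

\section{Model}\label{sec:model}

\subsection{Environment}

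There are $n\geq2$ agents. Agent $i$ has a finite type set $T_i$, and $T=\prod_iT_i$. The possible profiles form a set $S\subseteq T$ in which every type occurs. Type $t_i$ has a belief $\pi_i(\cdot\mid t_i)$ whose support is $\{t_{-i}:(t_i,t_{-i})\in S\}$. Two types of different agents are \emph{linked} if they occur together in some profile of $S$. A \emph{component} is a connected component of the resulting graph on types. All types in a profile of $S$ belong to the same component.

The set $A$ of alternatives is finite, and the set of outcomes is the convex set $X=\Delta(A)\times\mathbb R^n$. An outcome $(\ell,\tau)$ gives agent $i$ the utility
\[
u_i((\ell,\tau),t)=\sum_{a\in A}\ell(a)v_i(a,t)+\tau_i .
\]
We write $\mathbf e_i$ for one unit of money paid to agent $i$.

Type $t_i$ holds a finite set $E_i(t_i)$ of articles of evidence, any part of which she can present. Write $r_i\preceq t_i$ if $E_i(r_i)\subseteq E_i(t_i)$, so that $t_i$ can imitate $r_i$. The classical model is the case in which all these sets are empty.

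A \emph{social choice function} (SCF) is a map $f:S\to X$. A \emph{social choice set} is a set $F$ of SCFs, viewed as a subset of a Euclidean space. An \emph{act} for agent $i$ is a map $y:T_{-i}\to X$. Its interim utility is
\[
U_i(y\mid t_i)=\sum_{t_{-i}}\pi_i(t_{-i}\mid t_i)\,u_i(y(t_{-i}),t),
\]
and $U_i(f\mid t_i)$ stands for $U_i(f(t_i,\cdot)\mid t_i)$. The designer knows the environment but not the realized types.

\subsection{Mechanisms and Bayesian Nash equilibrium}

A \emph{compact mechanism} consists of compact metric spaces $M_i$, a continuous outcome function $g:\prod_iM_i\to X$, and nonempty closed sets $M_i(t_i)\subseteq M_i$ of feasible messages such that
\begin{equation}\label{nest}
r_i\preceq t_i\quad\Longrightarrow\quad M_i(r_i)\subseteq M_i(t_i).
\end{equation}
It is \emph{finite} if every $M_i$ is finite.\footnote{Compact mechanisms are bounded in the sense of \citet{J1992}. The feasible messages that always do at least as well as a given one form a compact set. Any member of this set that is optimal within it against a full-support conjecture is undominated.}

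A strategy $\sigma_i$ assigns to each type a Borel probability measure on $M_i(t_i)$. We write $g(\sigma(t))$ for the expectation of $g$ under $\bigotimes_i\sigma_i(t_i)$, and call the SCF $t\mapsto g(\sigma(t))$ the \emph{outcome} of $\sigma$. A profile $\sigma$ is a \emph{Bayesian Nash equilibrium} (BNE) if no type has a profitable feasible deviation. By continuity, every message in the support of an equilibrium strategy is a best response.

\begin{definition}
A mechanism \emph{implements} $F$ if the set of its BNE outcomes equals $F$. It implements an SCF $f$ if it implements $\{f\}$.
\end{definition}

\subsection{Indistinguishable types}

Let $P=(P_i)_i$ be a profile of partitions of the type sets. A function of types is \emph{$P$-measurable} if it is unchanged when types are replaced by others in the same cells. Fix $a^0\in A$. Let $V_i^P(t_i)$ be the vector that lists, for each cell $C$ of the product partition $P_{-i}$, the numbers
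\[
\pi_i(C\mid t_i)\qquad\text{and}\qquad\sum_{t_{-i}\in C}\pi_i(t_{-i}\mid t_i)\,[v_i(a,t)-v_i(a^0,t)]\quad(a\neq a^0).
\]
For a $P$-measurable act $y$, let $\tilde y$ list, in the same order, agent $i$'s transfer and the probabilities of the alternatives $a\ne a^0$ on each cell. Then
\begin{equation}\label{linear}
U_i(y\mid t_i)=U_i(a^0\mid t_i)+V_i^P(t_i)\cdot\tilde y .
\end{equation}

The following construction is that of \citet{AM1992}, started from the evidence. Two types are in the same cell of $P_i^0$ if they hold the same evidence. They are in the same cell of $P_i^{k+1}$ if they are in the same cell of $P_i^k$ and have the same vector $V_i^{P^k}$. Since types are finite in number, $P^{H+1}=P^H$ for some $H$. Put $P^*=P^H$. Types in the same cell of $P_i^*$ are \emph{indistinguishable}: they hold the same evidence and, by \eqref{linear}, rank $P^*$-measurable acts identically. We write $\Pd$ for the partition profile into singletons.

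\section{Mixed-Strategy Bayesian Nash Implementation}\label{sec:main}

We first state the conditions and prove that they are necessary. We then construct a mechanism from three parts: a base game with challenges, an audit, and an alarm that sets the probability of the audit.

\subsection{Anchors}

For $P\in\{\Pd,P^*\}$, let $S_P$ be the union of the cells of $\prod_iP_i$ that meet $S$. In particular, $S_{\Pd}=S$. A $P$-measurable SCF has a unique $P$-measurable extension to $S_P$, which we denote by the same letter.

A \emph{$P$-deception} is a profile of maps $\alpha_i:T_i\to\Delta(T_i)$ such that $\alpha_i(t_i)$ uses only reports $r_i\preceq t_i$ and, for every $t\in S$, the product measure $\alpha(\cdot\mid t)$ is concentrated on $S_P$. Write $(f\circ\alpha)(t)=\sum_r\alpha(r\mid t)f(r)$, and define $y\circ\alpha_{-i}$ likewise for acts.

\begin{definition}\label{def:P}
Let $P\in\{\Pd,P^*\}$, and let $f\in F$ be $P$-measurable.
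\begin{enumerate}
\item[(i)] $f$ is \emph{$P$-incentive compatible} if $U_i(f(r_i,\cdot)\mid t_i)\leq U_i(f\mid t_i)$ whenever $r_i\preceq t_i$ and $(r_i,t_{-i})\in S_P$ for every $t_{-i}$ in the support of $\pi_i(\cdot\mid t_i)$.
\item[(ii)] A \emph{$P$-test} of $f$ for type $t_i$ is a $P$-measurable act $y$ such that $U_i(y\mid s_i)\leq U_i(f\mid s_i)$ for all $s_i\succeq t_i$.
\item[(iii)] A $P$-deception $\alpha$ is \emph{unchallengeable} if $U_i(y\circ\alpha_{-i}\mid t_i)\leq U_i(f\circ\alpha\mid t_i)$ for every $i$, every $t_i$, and every $P$-test $y$ of $f$ for $t_i$.
\item[(iv)] $f$ is \emph{$P$-monotonic in $F$} if $f\circ\alpha\in F$ for every unchallengeable $P$-deception $\alpha$.
\end{enumerate}
\end{definition}

A test is an offer that can safely be made to anyone who presents the evidence of $t_i$, because no such type gains from it when the others are truthful. Tests include Maskin's preference reversals, bets on the distribution of reports, and rewards for refuting a claim with evidence.

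The set $F$ satisfies \emph{incentive compatibility} if all its members are $\Pd$-incentive compatible, and \emph{mixed Bayesian monotonicity} if all its members are $\Pd$-monotonic in $F$. It satisfies \emph{closure} if it contains every SCF that agrees on each component with some member of $F$. Without evidence, these are the conditions of \citet{J1991} and \citet{SV2010}, adapted to the presence of money: reports outside $S$ can be fined, so they are left out of the definitions.

\begin{definition}
An \textbf{anchor} of $F$ is a member of $F$ that is $P^*$-measurable, $P^*$-incentive compatible, and $P^*$-monotonic in $F$.
\end{definition}

\begin{theorem}\label{main}
A social choice set $F$ is implementable by a compact mechanism if and only if it is compact, satisfies closure, incentive compatibility, and mixed Bayesian monotonicity, and contains an anchor. The mechanism can be chosen so that:
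\begin{enumerate}
\item[(a)] every member of $F$ is the outcome of a pure-strategy BNE;
\item[(b)] in every BNE, the realized outcome $g(m)$ is almost surely of the form $f(r)$ with $f\in F$ and $r\in S$;
\item[(c)] if $F$ is finite, each $M_i$ is the product of a finite set and $[0,1]^2$.
\end{enumerate}
\end{theorem}

By (b), if $F$ prescribes no transfers, then none are made in any equilibrium, realization by realization.

\subsection{Necessity}\label{sec:nec}

Suppose that a compact mechanism implements $F$. Strategy profiles form a compact set in the weak topology, and payoffs and outcomes are continuous on it. The set of BNE is therefore compact, and so is $F$. Each type faces only types in her own component, so playing different equilibria on different components is again an equilibrium. This gives closure.

Next, let $P\in\{\Pd,P^*\}$, and let $\sigma$ be a BNE in which each $\sigma_i$ is $P$-measurable. Its outcome $f$ is $P$-measurable, and $f(r)=g(\sigma(r))$ for all $r\in S_P$. By \eqref{nest}, type $t_i$ can play $\sigma_i(r_i)$ whenever $r_i\preceq t_i$. Hence $f$ is $P$-incentive compatible.

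Let $\alpha$ be an unchallengeable $P$-deception. Define $\sigma'$ by letting type $t_i$ draw $r_i$ from $\alpha_i(t_i)$ and play $\sigma_i(r_i)$. This profile is feasible and has outcome $f\circ\alpha$. For $m_i\in M_i(t_i)$, consider the $P$-measurable act
\[
y(r_{-i})=g(m_i,\sigma_{-i}(r_{-i})).
\]
Every $s_i\succeq t_i$ can send $m_i$, and $\sigma$ is a BNE, so $y$ is a $P$-test of $f$ for $t_i$. Against $\sigma'_{-i}$, the message $m_i$ therefore gives type $t_i$ the payoff $U_i(y\circ\alpha_{-i}\mid t_i)\leq U_i(f\circ\alpha\mid t_i)$. Thus $\sigma'$ is a BNE and $f\circ\alpha\in F$. So $f$ is $P$-monotonic in $F$.

Every BNE is $\Pd$-measurable, so $F$ satisfies incentive compatibility and mixed Bayesian monotonicity. To obtain an anchor, it remains to find a $P^*$-measurable BNE. Form a game with one player for each cell of each $P_i^*$. This player chooses the message of all types in the cell, and receives the interim payoff of one fixed type in it. A game with finitely many players, compact metric action spaces, and continuous payoffs has a mixed Nash equilibrium \citep{G1952}. Let every type follow the equilibrium strategy of her cell. Each message then induces a $P^*$-measurable act. Types in a cell have the same feasible messages and rank these acts identically, so the profile is a BNE. This proves necessity.

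\subsection{Challenges, Audits, and Forecasts}

From now on, $F$ satisfies the conditions of Theorem~\ref{main}, and $f^\star$ is an anchor. Choose a representative from each cell of $P_i^*$. Let $\bar t_i$ be the representative of the cell of $t_i$, and let $Z_i$ be the set of representatives.

\subsubsection*{The Base Game}

A \emph{plan} is an element of the compact space $\Theta=F\cup\{\star\}$, where $\star$ is an additional isolated point. For $\theta\in F$, put $f^\theta=\theta$, $P^\theta=\Pd$, and $t_i^\theta=t_i$. For $\theta=\star$, the function $f^\theta$ is the anchor, $P^\theta=P^*$, and $t_i^\theta=\bar t_i$. The anchor is thus listed twice, once with each partition. Write $S^\theta=S_{P^\theta}$.

Extend $f^\theta$ to a $P^\theta$-measurable map $\hat f^\theta:T\to X$ by choosing $a^0$ and fining every agent $L$ outside $S^\theta$. For $L$ large enough,
\begin{equation}\label{IC}
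U_i(\hat f^\theta(r_i,\cdot)\mid t_i)\leq U_i(f^\theta\mid t_i)\qquad\text{for all }\theta,\ i,\text{ and }r_i\preceq t_i .
\end{equation}
Indeed, if the report $r_i$ never leads outside $S^\theta$, this is $P^\theta$-incentive compatibility. Otherwise the fine is paid with probability bounded away from zero, while utilities from $F$ are bounded.

Fix $R$ such that all transfers in all the $\hat f^\theta$ lie in $(-R,R)$. Let $Y_i(\theta,t_i)$ be the polytope of $P^\theta$-tests of $f^\theta$ for $t_i$ whose transfers lie in $[-R,R]$. By \eqref{IC}, it contains $\hat f^\theta(r_i,\cdot)$ for every $r_i\preceq t_i$. Let $\mathcal Y_i$ be the closure of the set of vertices of all these polytopes. It is compact, and it is finite if $F$ is finite.

A \emph{challenge} is a pair $(y,s_i)\in\mathcal Y_i\times T_i$, where $s_i$ indicates the evidence presented. Under plan $\theta$, it buys the act $y^\theta(r_{-i})=y(r_{-i}^\theta)$ for the fee
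\[
p_i(\theta,y,s_i)=\max_{s_i'\succeq s_i}\left[U_i(y^\theta\mid s_i')-U_i(f^\theta\mid s_i')\right].
\]

A \emph{base message} is a tuple $(\theta_i,r_i,\chi_i,b_i)$. It consists of a plan, a type report, either a challenge or the isolated symbol $\varnothing$, and a refund claim $b_i\in\{0,1\}$. It is feasible for $t_i$ if $r_i\preceq t_i$ and, when $\chi_i=(y,s_i)$, also $s_i\preceq t_i$. Agent $i$'s \emph{proposal} is
\[
x_i(m)=\begin{cases}\hat f^{\theta_i}(r),&\text{if }\chi_i=\varnothing,\\ y^{\theta_i}(r_{-i})-p_i(\theta_i,y,s_i)\,\mathbf e_i,&\text{if }\chi_i=(y,s_i).\end{cases}
\]
Let $d$ be Euclidean distance on $F$, with $d(\star,\star)=0$ and $d(\star,f)=d(f,\star)=1$ for $f\in F$. Proposals are bounded, and they are Lipschitz in $\theta_i\in F$. Hence there is $\Lambda>0$ such that changing only agent $i$'s plan, from $\theta$ to $\theta'$, changes $u_i(x_i(m),t)$ by at most $\Lambda d(\theta,\theta')$. Measure discord by
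\[
\Phi_i(m)=\sum_{j\neq i}d(\theta_i,\theta_j)+\mathbf 1\{r\notin S^{\theta_i}\}.
\]
The \emph{base game} averages the proposals and fines discord:
\[
g^0(m)=\frac1n\sum_jx_j(m)-\sum_i(\Lambda+1-b_i)\,\Phi_i(m)\,\mathbf e_i .
\]

\begin{lemma}[Base game]\label{base}\leavevmode
\begin{enumerate}
\item[(i)] For every plan $\theta$, the profile in which each type $t_i$ sends $(\theta,t_i^\theta,\varnothing,0)$ is a BNE of the base game, with outcome $f^\theta$.
\item[(ii)] Suppose that no type challenges or claims a refund in a BNE $\sigma$ of the base game. Then the outcome of $\sigma$ belongs to $F$, and $g^0(m)$ is almost surely of the form $f(r)$ with $f\in F$ and $r\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The profile has outcome $f^\theta$. Suppose that type $t_i$ deviates to a message with plan $\theta'$. Her discord fine is at least $\Lambda d(\theta,\theta')$, and her plan affects no proposal but her own. Her payoff is therefore at most what she would get with plan $\theta$, the same report and challenge, and no discord fine. In that case every proposal without a challenge is the act $\hat f^\theta(r_i,\cdot)$, which is worth at most $U_i(f^\theta\mid t_i)$ by \eqref{IC}. If she files a challenge $(y,s_i)$, then $t_i\succeq s_i$, so the fee makes her own proposal worth at most $U_i(f^\theta\mid t_i)$ as well.

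(ii) Setting $b_i=1$ would raise a type's payoff by her expectation of $\Phi_i$. Hence $\Phi_i=0$ almost surely, for every $i$ and at every $t\in S$. Independent random plans that agree almost surely are constant. So all types in a component $\Omega$ use a single plan $\theta$, and their reports lie in $S^\theta$. This gives the last assertion.

Let $\alpha_i(t_i)$ be the distribution of the report of $t_i$ if $t_i\in\Omega$, and let it be truthful otherwise. Then $\alpha$ is a $P^\theta$-deception, and the outcome of $\sigma$ equals $f^\theta\circ\alpha$ on $\Omega$. We show that $\alpha$ is unchallengeable. For types outside $\Omega$, this follows from the definition of a test.

Suppose that some $t_i\in\Omega$ has a $P^\theta$-test $y$ with $U_i(y\circ\alpha_{-i}\mid t_i)>U_i(f^\theta\circ\alpha\mid t_i)$. The right side is an average over her reports. Thus, for some report $r_i$ that she uses, she strictly prefers $y$ to $y_0=\hat f^\theta(r_i,\cdot)$ against $\alpha_{-i}$. For small $\eta>0$, the act $(1-\eta)y_0+\eta y$ lies in $Y_i(\theta,t_i)$ and is also strictly preferred to $y_0$. Some vertex $y'$ of this polytope is then strictly preferred to $y_0$. Since $y'$ is a $P^\theta$-test, $(y')^\theta=y'$ and $p_i(\theta,y',t_i)\leq0$. Adding the challenge $(y',t_i)$ to her equilibrium message $(\theta,r_i,\varnothing,0)$ changes only her own proposal and strictly raises her payoff, a contradiction.

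Since $f^\theta$ is $P^\theta$-monotonic in $F$, we have $f^\theta\circ\alpha\in F$. The component was arbitrary, so closure puts the outcome of $\sigma$ in $F$.
\end{proof}

The rest of the construction removes the equilibria in which challenges or refund claims occur.

\subsubsection*{The Audit}

An \emph{audit report} is an element $z_i\in Z_i\cup\{\varnothing\}$. It is feasible for $t_i$ if it is blank or $z_i\preceq t_i$. The next lemma is a version of the elicitation scheme of \citet{AM1992}, with some slack in the incentives.

\begin{lemma}[Audit]\label{audit}
There are a map $h:\prod_i(Z_i\cup\{\varnothing\})\to X$ and a number $\gamma>0$ with the following property. Consider any feasible mixed strategies in the game with outcome function $h$, and any component $\Omega$. Suppose that each type $t_i\in\Omega$ gains less than $\gamma$ by switching to $\bar t_i$ from any report that she uses. Then each $t_i\in\Omega$ reports $\bar t_i$ with probability one.
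\end{lemma}

\subsubsection*{Forecasts}

For a real function $c$ on types, let $Qc$ be the expected average of the opponents' values:
\[
(Qc)(t_i)=\sum_{t_{-i}}\pi_i(t_{-i}\mid t_i)\,\frac1{n-1}\sum_{j\neq i}c(t_j).
\]
Thus $Q$ is a stochastic matrix whose positive entries correspond to linked types. The following discrete Harnack inequality will make the alarm nearly uniform.

\begin{lemma}[Uniformity]\label{harnack}
For every $\rho>0$ there is $\varepsilon\in(0,1)$ such that every nonnegative function $c$ with $c\geq(1-\varepsilon)Qc$ satisfies $\max_\Omega c\leq(1+\rho)\min_\Omega c$ on every component $\Omega$.
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Implementing Mechanism}

\subsubsection*{Message Space}

Agent $i$ sends
\[
m_i=(\theta_i,r_i,\chi_i,b_i;\ z_i;\ c_i,w_i).
\]
This is a base message, an audit report, a \emph{forecast} $c_i\in[0,1]$, and an \emph{audit request} $w_i\in[0,1]$. The message is feasible if the base message and the audit report are. The feasible sets are closed and satisfy \eqref{nest}.

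Agent $i$ \emph{raises a flag}, written $N_i=1$, if at least one of the following holds:
\begin{enumerate}
\item she files a challenge;
\item she claims a refund;
\item $z_i\neq\varnothing$ and $(\theta_i,r_i)\neq(\star,z_i)$.
\end{enumerate}
Otherwise $N_i=0$. Let $D_i=\max_{j\neq i}N_j$ indicate that another agent raises a flag.

\subsubsection*{Outcome}

With $w=\frac1n\sum_iw_i$, the outcome is
\[
g(m)=(1-w)\,g^0(m)+w\,h(z)+\sum_i\left(\tau_i^1(m)+\tau_i^2(m)+\tau_i^3(m)\right)\mathbf e_i .
\]
Thus $w$ is the probability that the audit replaces the base game.

\subsubsection*{Transfers}

The first transfer charges for a flag in proportion to the audit probability:
\[
\tau_i^1(m)=-\delta\,w\,N_i .
\]
The second is a quadratic score. Its target is the others' average forecast, slightly discounted, plus a large multiple of $D_i$:
\[
\tau_i^2(m)=2c_i\xi_i-c_i^2,\qquad\text{where}\quad\xi_i=\frac{1-\varepsilon}{n-1}\sum_{j\neq i}c_j+KD_i .
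\]
The third ties an agent's audit request to the forecast of the next agent, with $n+1$ read as $1$:
\[
\tau_i^3(m)=-B\,|w_i-c_{i+1}| .
\]
Forecasts and requests are separate messages because a request affects the alternative chosen. An agent's interest in that effect would bias her forecast.

The message spaces are compact. The flags are continuous because $\star$ and $\varnothing$ are isolated points, so $g$ is continuous. Part (c) of Theorem~\ref{main} holds by construction.

\subsubsection*{Scaling}

Let $G>0$ bound $|u_i(g^0(m),t)|$ and $|u_i(h(z),t)|$ over all arguments. Set
\begin{equation}\label{scale}
\delta=\frac\gamma4,\qquad\rho=\min\left\{1,\frac{\delta}{8G}\right\},\qquad K=\frac{32G}{\delta},\qquad B=2G+\delta+1 ,
\end{equation}
and take $\varepsilon$ from Lemma~\ref{harnack}. The flag charge $\delta$ is too small to distort the audit. The choices of $\rho$ and $K$ make it large enough to discipline the base game.

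\subsection{Sufficiency: Proof of Implementation}

Fix a BNE $\sigma$ and a component $\Omega$. All types considered in Claims~\ref{c1}--\ref{c4} belong to $\Omega$. Expectations are interim expectations over the opponents' types and equilibrium messages.

\subsubsection*{Preliminary Results}

\begin{claim}\label{c1}
Each type $t_i$ makes a single forecast,
\begin{equation}\label{forecast}
c(t_i)=\min\left\{1,\ (1-\varepsilon)(Qc)(t_i)+K\Pr(D_i=1\mid t_i)\right\}.
\end{equation}
The smallest and largest forecasts in $\Omega$, denoted $\cl$ and $\ch$, satisfy $\ch\leq(1+\rho)\cl$.
\end{claim}

\begin{proof}
An agent's forecast enters her payoff only through $\tau_i^2$, and $\xi_i$ does not depend on her own message. The unique optimal forecast is therefore $\min\{1,\E[\xi_i]\}$, which is \eqref{forecast}. Since $Qc\leq1$, it follows that $c\geq(1-\varepsilon)Qc$. Now apply Lemma~\ref{harnack}.
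\end{proof}

\begin{claim}\label{c2}
Every message in the support of $\sigma_i(t_i)$ has $w_i\in[\cl,\ch]$.
\end{claim}

\begin{proof}
Apart from $\tau_i^3$, agent $i$'s payoff is affine in $w_i$, with slope at most $(2G+\delta)/n<B$ in absolute value. The forecast $c_{i+1}$ lies in $[\cl,\ch]$ with probability one. If $w_i$ is outside this interval, moving it to the nearer endpoint raises $\tau_i^3$ at rate $B$, and is strictly profitable.
\end{proof}

Suppose that a type changes one of her support messages while keeping $c_i$ and $w_i$ fixed. Then $\tau_i^2$ and $\tau_i^3$ are unaffected, and $w\in[\cl,\ch]$ with probability one. Since $\ch-\cl\leq\rho\cl$, every random variable $\psi$ with $|\psi|\leq2G$ satisfies
\begin{align}
\E[w\psi]&\geq\cl\,\E[\psi]-2G\rho\,\cl,\label{w1}\\
\E[(1-w)\psi]&\geq(1-\ch)\,\E[\psi]-2G\rho\,\cl.\label{w2}
\end{align}
The error terms are proportional to $\cl$. This is why the next two arguments apply however small the alarm is.

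\subsubsection*{Truthful Audit Reports}

\begin{claim}\label{c3}
If $\cl>0$, then each type $t_i$ reports $z_i=\bar t_i$ with probability one.
\end{claim}

\begin{proof}
Take a support message of $t_i$, and change only its audit report, to $\bar t_i$. Let $\psi$ be the resulting change in $u_i(h(z),t)$. The flag charge rises by at most $\delta\ch\leq2\delta\cl$. The change is not profitable, so \eqref{w1} gives
\[
0\geq\cl\left(\E[\psi]-2G\rho-2\delta\right).
\]
Hence $\E[\psi]\leq2G\rho+2\delta<\gamma$ by \eqref{scale}. The equilibrium distributions of audit reports thus satisfy the hypothesis of Lemma~\ref{audit}.
\end{proof}

\subsubsection*{Eliminating Alarms}

\begin{claim}\label{c4}
All forecasts and audit requests are zero, and no type raises a flag.
\end{claim}

\begin{proof}
Suppose that $\cl>0$. We first show that no type raises a flag. Assume that a support message of $t_i$ has $N_i=1$. By Claim~\ref{c3}, it has $z_i=\bar t_i$. Replace its base message by $(\star,\bar t_i,\varnothing,0)$ and keep everything else. This removes the flag, which saves at least $\delta\cl$, and leaves the audit unchanged.

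Let $\psi$ be the resulting change in $u_i(g^0(m),t)$. Let $\psi^0$ be the change that would result if every opponent $t_j$ sent the base message $(\star,\bar t_j,\varnothing,0)$. Lemma~\ref{base}(i) gives $\E[\psi^0]\geq0$. On the event $D_i=0$, the opponents do send these base messages, by Claim~\ref{c3} and the definition of a flag. So $\psi=\psi^0$ on that event, and
\[
\E[\psi]\geq-4G\Pr(D_i=1\mid t_i).
\]
If $\ch=1$, then $(1-\ch)\E[\psi]=0$. If $\ch<1$, the cap in \eqref{forecast} does not bind, so $\Pr(D_i=1\mid t_i)\leq c(t_i)/K\leq2\cl/K$. In both cases,
\[
(1-\ch)\,\E[\psi]\geq-\frac{8G}{K}\,\cl .
\]
By \eqref{w2} and \eqref{scale}, the deviation gains at least
\[
\cl\left(\delta-\frac{8G}{K}-2G\rho\right)\geq\frac{\delta\cl}{2}>0,
\]
which is impossible in equilibrium.

Thus no type raises a flag. But then \eqref{forecast} gives $\ch\leq(1-\varepsilon)\ch$, contradicting $\ch\geq\cl>0$.

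We conclude that $\cl=0$. Claim~\ref{c1} gives $\ch=0$, and Claim~\ref{c2} makes all requests zero. Finally, \eqref{forecast} gives $\Pr(D_i=1\mid t_i)=0$ for every type. Every type is considered possible by some type of another agent, so no type raises a flag.
\end{proof}

\subsubsection*{Implementation}

\begin{claim}\label{c5}
The outcome of $\sigma$ belongs to $F$, and part (b) of Theorem~\ref{main} holds.
\end{claim}

\begin{proof}
Claim~\ref{c4} applies to every component. A type who chooses $c_i=w_i=0$ therefore receives exactly her payoff in the base game, whatever else she sends. Hence the base messages in $\sigma$ form a BNE of the base game, and $g=g^0$ almost surely. There are no flags, so there are no challenges or refund claims. Lemma~\ref{base}(ii) completes the proof.
\end{proof}

\begin{claim}\label{c6}
For each $f\in F$, the profile in which type $t_i$ sends $(f,t_i,\varnothing,0;\varnothing;0,0)$ is a BNE with outcome $f$.
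\end{claim}

\begin{proof}
The profile has outcome $f$. After any deviation by agent $i$, we have $\xi_i=0$, $c_{i+1}=0$, and $w=w_i/n$. Her payoff is at most
\[
u_i(g^0(m),t)+2Gw-c_i^2-Bw_i\leq u_i(g^0(m),t).
\]
By Lemma~\ref{base}(i), the expectation of the right side is at most $U_i(f\mid t_i)$.
\end{proof}

Claims~\ref{c5} and~\ref{c6} show that the mechanism implements $F$ and has properties (a) and (b). The proof of Theorem~\ref{main} is complete.

\subsection{Discussion}

\begin{corollary}[Social choice functions]\label{scf}
An SCF $f$ is implementable by a compact mechanism if and only if it is an anchor of $\{f\}$.
\end{corollary}

\begin{proof}
A singleton is compact and satisfies closure. Since $S\subseteq S_{P^*}$, $P^*$-incentive compatibility implies $\Pd$-incentive compatibility. Every $P^*$-test is a $\Pd$-test, so an unchallengeable $\Pd$-deception is also an unchallengeable $P^*$-deception. Thus $P^*$-monotonicity implies $\Pd$-monotonicity, and Theorem~\ref{main} applies.
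\end{proof}

\begin{corollary}[Distinguishable types]\label{free}
Suppose that $P^*=\Pd$. For a nonempty compact set $F$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ satisfies closure, incentive compatibility, and mixed Bayesian monotonicity;
\item[(ii)] $F$ is implemented by a compact mechanism;
\item[(iii)] $F$ is implemented by some mechanism that satisfies \eqref{nest} and has arbitrary measurable message spaces and a bounded measurable outcome function.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (i), every member of $F$ is an anchor, which gives (ii). Clearly (ii) implies (iii). The proofs of the three conditions in Section~\ref{sec:nec} use neither compactness nor continuity, so (iii) implies (i).
\end{proof}

The hypothesis of Corollary~\ref{free} holds if any two types of an agent differ in their evidence or in their interim willingness to pay for some alternative relative to $a^0$. It therefore holds for generic utilities when $|A|\geq2$.

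When some types are indistinguishable, one might expect that it suffices to add $P^*$-measurability to the classical conditions. The following example shows that it does not.

\begin{example}\label{coins}
There are three agents, no evidence, alternatives $a,a',a''$, and two components $\Omega$ and $\Omega'$. In $\Omega$, all utilities are zero. Agent 1 has one type there, and agents 2 and 3 each observe a fair coin; under the common prior the coins agree with probability $2/3$. In $\Omega'$, each agent has one type, and values $(a,a',a'')$ at $(0,-1,-2)$. Let $f$ choose $a$ on $\Omega$ and $a'$ on $\Omega'$, with no transfers. The partition $P^*$ records only the component, so $f$ is $P^*$-measurable. It is also incentive compatible.

A $\Pd$-deception sends each component into a single component. If it sends $\Omega$ into $\Omega'$, agent 1 profits from the test that chooses $a''$ with a payment of one after reports in $\Omega'$, and $a$ otherwise. If it sends $\Omega'$ into $\Omega$, the coins reported there are independent. Some bet on them then has mean zero under the prior and positive mean under the deception. Agent 1 profits from the test that chooses $a$ with this bet after reports in $\Omega$, and $a'$ otherwise. Hence $\{f\}$ satisfies mixed Bayesian monotonicity.

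Yet $f$ is not an anchor. Let the types in $\Omega'$ report a fixed profile of $\Omega$, and let the others be truthful. A $P^*$-test assigns a single outcome to reports in $\Omega$. That outcome is worth at most zero to the challenger in $\Omega$, and hence also in $\Omega'$. So this deception is unchallengeable, and it changes the outcome. By Corollary~\ref{scf}, no compact mechanism implements $f$. The reason is that every such mechanism has an equilibrium that ignores the coins, and the agents in $\Omega'$ can copy it.
\end{example}

\begin{remark}[Uncertain evidence]
In the baseline model of \citet{BC}, a type is a commonly known state together with a private evidence endowment. Suppose that preferences are state independent and that $f$ depends only on the state. A deception from $s$ to $s'$ can then be challenged in exactly two cases. Either some endowment at $s$ refutes $s'$, so that its holder's tests are unrestricted after reports of $s'$, or the reported evidence has the wrong distribution, so that a bet is profitable. Mixed Bayesian monotonicity of $\{f\}$ thus becomes their No Perfect Deceptions condition.
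\end{remark}

\begin{remark}[Scope]
The mechanism depends on the utility functions, and its off-path transfers may be large and need not balance. In exchange, Theorem~\ref{main} covers objectives that can be reached only by using preferences and evidence together.
\end{remark}

\section{Finite Mechanisms}\label{sec:finite}

Under complete information, every Maskin-monotonic SCF is implementable by a finite mechanism with lotteries and transfers \citep{MAM}. We now show that the Bayesian analogue fails, even for functions that a compact mechanism implements.

We extend the example of Section~\ref{sec:ex} to $n\geq2$ agents. Types $t_i\in\{0,1\}$ are independent and uniform, there is no evidence, and $A=\{a_0,a_1,a_2\}$. Everyone gets zero from $a_0$ and $a_1$, and
\[
v_1(a_2,t)=t_1\prod_{j\geq2}(1-t_j),\qquad v_j(a_2,t)=t_1+\nu t_j\quad(j\geq2),
\]
where $\nu=1$ if $n=2$ and $\nu=0$ if $n\geq3$. Let $f(t)=a_{t_1}$, with no transfers. When $n=2$, all types are distinguishable.

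\begin{theorem}\label{finite}
For every $n\geq2$, the SCF $f$ is implementable by a compact mechanism. In particular, it is incentive compatible, $P^*$-measurable, and mixed Bayesian monotonic. However, every finite mechanism has a BNE in which, with positive probability, the alternative chosen differs from $a_{t_1}$.
\end{theorem}

The negative part places no restriction on transfers, on or off the equilibrium path.

\begin{proof}
\emph{Step 1: compact implementation.} The types of agent 1 have different interim values for $a_2$, so $P^*$ separates them and $f$ is $P^*$-measurable. It is $P^*$-incentive compatible because everyone is indifferent between $a_0$ and $a_1$.

Let $\alpha$ be an unchallengeable $P^*$-deception. Every type gets zero from $f$ and from $f\circ\alpha$. Consider the act for agent 2 that chooses $a_2$ and charges her $\nu$ if $r_1=0$, and chooses $a_1$ otherwise. Under truthful reporting it is worth $\nu(t_2-1)/2\leq0$, so it is a $P^*$-test. Under $\alpha$ it is worth $\alpha_1(0\mid1)/2$ to type $t_2=1$. Hence $\alpha_1(0\mid1)=0$. The act that chooses $a_0$ and pays agent 2 the amount $2r_1-1$ is also a $P^*$-test, and is now worth $\alpha_1(1\mid0)$ under $\alpha$. Hence $\alpha_1$ is truthful and $f\circ\alpha=f$. Corollary~\ref{scf} applies.

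\medskip
\emph{Step 2: a sequence of perturbed equilibria.} Suppose that every BNE of some finite mechanism selects $a_{t_1}$ with probability one. Let $W_{t_1}(m_1,\sigma_{-1})$ be the interim payoff of type $t_1$ from message $m_1$. Then
\begin{equation}\label{diff}
W_1(m_1,\sigma_{-1})-W_0(m_1,\sigma_{-1})=2^{-(n-1)}\Pr\bigl(a_2\mid m_1,\sigma_2(0),\dots,\sigma_n(0)\bigr).
\end{equation}
For each positive integer $k$, we construct a profile $\sigma^k$ in which agent 1 plays a logit response,
\begin{equation}\label{logit}
\sigma_1^k(m_1\mid t_1)\ \propto\ \exp\bigl(kW_{t_1}(m_1,\sigma^k_{-1})\bigr),
\end{equation}
and all other types play best responses. If $n=2$, such a profile exists by Kakutani's theorem.

If $n\geq3$, we also control how each agent $j\geq2$ divides her messages between her two types, who have the same interim payoff function. Given $\mu_j\in\Delta(M_j)$, define
\[
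\sigma_j(m_j\mid0)\ \propto\ \max\left\{0,\ \mu_j(m_j)-\frac1{2|M_j|}\right\},\qquad\sigma_j(1)=2\mu_j-\sigma_j(0).
\]
The maxima sum to at least $1/2$, so $\sigma_j(0)\leq2\mu_j$. Both $\sigma_j(0)$ and $\sigma_j(1)$ are therefore probability distributions that are continuous in $\mu_j$ and concentrated on its support. Kakutani's theorem, applied to $(\sigma_1,\mu_2,\dots,\mu_n)$, gives a profile $\sigma^k$ satisfying \eqref{logit} in which each $\mu_j^k$ is a best response.

In either case, pass to a subsequence along which $\sigma^k\to\sigma$. The logit weight on any message that is suboptimal against $\sigma_{-1}$ tends to zero, so $\sigma$ is a BNE. By assumption, it selects $a_{t_1}$. Choose $m^0$ in the support of $\sigma_1(0)$ and $m^1$ in the support of $\sigma_1(1)$.

\medskip
\emph{Step 3: agent 1's types agree about $m^0$ and $m^1$.} We show that, for large $k$,
\begin{equation}\label{zero}
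\Pr\bigl(a_2\mid m,\sigma_2^k(0),\dots,\sigma_n^k(0)\bigr)=0\qquad\text{for }m\in\{m^0,m^1\}.
\end{equation}

Let $n=2$. Against $\sigma_1$, the payoff of type $t_2=1$ from any message exceeds that of type $t_2=0$ by the probability that the message leads to $a_2$. The equilibrium messages of both types never lead to $a_2$, so the two types have the same equilibrium payoff. Consequently no best response of type $0$ to $\sigma_1$ leads to $a_2$ with positive probability, since type $1$ would otherwise deviate to it. Because $M_2$ is finite, for large $k$ every best response to $\sigma_1^k$ is also a best response to $\sigma_1$. This gives \eqref{zero}.

Let $n\geq3$. Any message used by $\sigma_j^k(0)$ has $\mu_j^k$-probability above $1/(2|M_j|)$. For large $k$, it is therefore used under $\sigma$ by some type of agent $j$. All type profiles are possible, so a profile of messages each used by some type under $\sigma$ never leads to $a_2$. This again gives \eqref{zero}.

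\medskip
\emph{Step 4: contradiction.} By \eqref{diff} and \eqref{zero}, for large $k$ the two types of agent 1 get the same payoff from $m^0$, and the same payoff from $m^1$. So \eqref{logit} implies
\[
\sigma_1^k(m^0\mid0)\,\sigma_1^k(m^1\mid1)=\sigma_1^k(m^1\mid0)\,\sigma_1^k(m^0\mid1).
\]
The left side has a positive limit, and hence $\sigma_1(m^1\mid0)>0$. But $m^1$ leads to $a_1$ against $\sigma_{-1}$. Thus $\sigma$ selects $a_1$ with positive probability when $t_1=0$, a contradiction.
\end{proof}

The proof isolates the role of the continuous messages in Theorem~\ref{main}. A rare message in a finite mechanism may be sent only by certain types, and conditioning on those types can erase the difference that the designer is trying to elicit. Claim~\ref{c2} rules this out by making all types request nearly the same audit probability. The example relies on indifferences, so it leaves room for finite implementation in narrower classes of environments. An exact condition for finite mechanisms remains open.

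\section{Related Literature}\label{sec:lit}

First, the paper belongs to the theory of Bayesian implementation developed by \citet{PS1986}, \citet{PS1989}, and \citet{J1991}, and extended to mixed equilibria by \citet{SV2010}. The use of flags to eliminate equilibria of a direct mechanism goes back to \citet{MR1990}, and the use of side payments to detect deceptions to \citet{M1993}. Theorem~\ref{main} is the counterpart of the Jackson and Serrano--Vohra characterizations for compact mechanisms in quasilinear environments. \citet{DS1994} show that Bayesian implementation can require an infinite mechanism. Theorem~\ref{finite} shows that this remains so with lotteries and unrestricted transfers, and for a function that is measurable and implementable by a compact mechanism.

Second, the paper follows the program of \citet{J1992} on implementation by bounded mechanisms. \citet{AM1992} introduce measurability, show that it is necessary for well-behaved mechanisms, and use it to obtain virtual implementation; see also \citet{BMT2017}. The partition $P^*$, the existence of a measurable equilibrium, and the layered scheme of Lemma~\ref{audit} are adaptations of their ideas. \citet{MAM} obtain exact implementation under complete information by using such a scheme only off the equilibrium path. Their cross-checks rely on each agent's type being known to the others. The uniform, amplified alarm is what replaces those cross-checks here.

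Third, the paper contributes to implementation with evidence. \citet{BL2012}, \citet{KT2012}, and \citet{BCS2024} study complete information, and \citet{P2019} studies Bayesian implementation with verifiable information. The closest paper is \citet{BC}. It uses bets as challenges and spreads an alarm through a component with continuous forecasts, and we borrow both ideas. Its mechanisms work for all bounded utility profiles, which ours do not. Its exact result beyond a commonly known state assumes nonexclusive information, and evidence that is conditionally independent and uninformative about other agents. Its alarm only needs to be positive for every type. Ours must also be nearly the same for every type and large relative to its cause.

Finally, the tendency of iterated expectations toward consensus underlies Lemma~\ref{harnack}; see \citet{S1998} and \citet{GM2017}. The logit perturbation in Section~\ref{sec:finite} is that of \citet{MP1995}.

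\appendix

\section{Proof of Lemma \ref{audit}}

We build $h$ from layers $h^0,\dots,h^H$, where layer $k$ elicits the cell of $P^k$.

Layer $h^0$ chooses $a^0$. It pays agent $i$ the amount $|E_i(z_i)|$ if $z_i\neq\varnothing$, and $-1$ if $z_i=\varnothing$. We regard a blank report as lying in no cell. Then $\bar t_i$ earns at least one more from $h^0$ than any feasible report outside the $P_i^0$-cell of $t_i$.

In the other layers, a blank report is replaced by a fixed element of $Z_i$. Fix $k\in\{1,\dots,H\}$ and an agent $i$, and abbreviate $V=V_i^{P^{k-1}}$. Let $C$ be the cell of $P^{k-1}_{-i}$ containing $z_{-i}$. Write $V_C$ and $V_{C,a}$ for the coordinates of $V$ corresponding to money and to alternative $a$ on $C$. The outcome $h_i^k(z)$ chooses each $a\neq a^0$ with probability
\[
\frac1{|A|}+\kappa V_{C,a}(z_i),
\]
and $a^0$ with the remaining probability. It pays agent $i$
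\[
\kappa V_C(z_i)-\frac\kappa2\|V(z_i)\|^2,
\]
and pays the others nothing. Here $\kappa>0$ is small enough that all these lotteries are well defined. Put $h^k=\frac1n\sum_ih_i^k$.

If the opponents report their correct cells of $P^{k-1}$, then by \eqref{linear} the expected utility of type $t_i$ from $h_i^k$ is
\begin{equation}\label{score}
\text{constant}-\frac\kappa2\|V(z_i)-V(t_i)\|^2,
\end{equation}
where the constant does not depend on $z_i$. For nonblank reports, $h^k$ depends on $z_i$ only through its $P_i^k$-cell. For $j\neq i$, the term $h_j^k$ depends on $z_i$ only through its $P_i^{k-1}$-cell.

Choose $\beta\in(0,1]$ no larger than any positive value of $\frac{\kappa}{2n}\|V(s_i)-V(t_i)\|^2$, over all agents, layers, and pairs of types. Let $G'$ bound the difference in utility between any two outcomes of the same layer. Choose $\lambda\in(0,1)$ with $G'\lambda/(1-\lambda)\leq\beta/2$, and define
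\[
h=\frac{\sum_{k=0}^H\lambda^kh^k}{\sum_{k=0}^H\lambda^k},\qquad\gamma=\frac{\lambda^H\beta}{2(H+1)}.
\]

Consider strategies that satisfy the hypothesis of the lemma. We show by induction on $k$ that every type in $\Omega$ reports within her $P^k$-cell. Assume this for $k-1$; nothing is assumed when $k=0$. Suppose that $t_i\in\Omega$ uses a report $z_i$ outside her $P_i^k$-cell, and let her switch to $\bar t_i$.

The layers below $k$ are unchanged. Her expected utility from layer $k$ rises by at least $\beta$. For $k=0$, this was noted above. For $k\geq1$, the report $z_i$ lies in the correct cell of $P_i^{k-1}$ but not of $P_i^k$, so $V(z_i)\neq V(t_i)=V(\bar t_i)$. The gain then follows from \eqref{score}, since the terms $h_j^k$ with $j\neq i$ are unchanged. Each higher layer costs her at most $G'$. Her total gain is therefore at least
\[
\frac{\lambda^k\beta-G'\lambda^{k+1}/(1-\lambda)}{\sum_{l=0}^H\lambda^l}\geq\frac{\lambda^k\beta}{2(H+1)}\geq\gamma,
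\]
contrary to the hypothesis. This completes the induction. Since $P^H=P^*$ and each cell has one representative, every $t_i\in\Omega$ reports $\bar t_i$. \qed

\section{Proof of Lemma \ref{harnack}}

Let $q$ be the smallest positive entry of $Q$, and let $J=\sum_i|T_i|$. Take $\varepsilon\leq1/2$. Fix a component $\Omega$, and put $\cl=\min_\Omega c$ and $e=c-\cl$, so that $e\geq0$ on $\Omega$. If $s$ and $s'$ are linked types in $\Omega$, then
\[
q\,e(s')\leq(Qe)(s)=(Qc)(s)-\cl\leq\frac{c(s)}{1-\varepsilon}-\cl=\frac{e(s)+\varepsilon\cl}{1-\varepsilon}.
\]
Hence $e(s')\leq(2/q)(e(s)+\varepsilon\cl)$. Every type in $\Omega$ is reached from a type with $e=0$ by a path of at most $J$ links. Iterating along this path gives
\[
\max_\Omega e\leq\varepsilon\,\cl\sum_{l=1}^J(2/q)^l\leq\varepsilon J(2/q)^J\,\cl .
\]
It suffices to choose $\varepsilon\in(0,1/2]$ with $\varepsilon J(2/q)^J\leq\rho$. \qed

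\end{document}
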